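# A short proof that $\overline{\mathcal R}_{15}$ is of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bruns's theorem that the moduli space of Prym curves of genus 15 is of general type. We show that three coefficients of the virtual Prym–Brill–Noether class suffice, and we obtain them by solving two linear equations.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients for all cycle and cohomology classes. Write $\overline{\mathcal R}=\overline{\mathcal R}_{15}$.

**Theorem** (Bruns). *The moduli space $\overline{\mathcal R}$ is of general type.*

### Previous work

Farkas and Ludwig [FL] proved that $\overline{\mathcal R}$ has Kodaira dimension at least 1. I know of two proofs of the Theorem.

* Bruns [Br] constructs a divisor from the linear series $\mathfrak g^4_{16}$. To show that it is a divisor, he uses a special curve on a Pfaffian surface and an irreducibility theorem that rests on the irreducibility of Severi varieties and Hurwitz spaces. Its class comes from Farkas's push-forward formulas for spaces of linear series.
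* Bud [Bu] observed that the Prym–Brill–Noether divisor also proves the Theorem. He determines the necessary coefficients, up to a common factor, by degeneration. This uses limit linear series on curves not of compact type and the class of an auxiliary divisor on $\overline{\mathcal M}_{g-1,2}$.

### What is new

The choice of divisor is Bud's. The new contribution is a proof that does not study how this divisor meets the boundary. It has three parts.

1. Only the coefficients of $\lambda,\delta_0',\delta_0^{\rm ram}$ matter (§2).
2. The *virtual* Prym–Brill–Noether class is effective, whatever happens over nodal curves (§3).
3. This class involves only two Chern monomials (§4). Both are determined by averaging over the lifts of a canonical divisor to the double cover (§5).

Beyond the quoted results below, the proof needs no limit linear series, no special curve and no monodromy argument. Nothing from [Br] or [Bu] is used.

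### Notation and quoted results

We use the boundary classes of [FL], so $\delta_0$ pulls back to $\delta_0'+\delta_0''+2\delta_0^{\rm ram}$. Put
$$\beta=\delta_0'+\tfrac32\delta_0^{\rm ram}.$$
Call $\Delta_0''$ and the boundary divisors of compact type *secondary*. Besides standard facts on Prym varieties, compactified Jacobians and intersection theory, we use the following.

**(A)** [FL, Theorems 1.5 and 6.1]. The canonical class $K$ of $\overline{\mathcal R}$ is $13\lambda-2\beta-2\delta_0''$ minus the compact-type boundary classes, each with coefficient 2 or 3. Pluricanonical forms on the smooth locus extend to any resolution. So it suffices to prove that $K$ is big.

**(B)** [HM]. The closure of the 8-gonal locus in $\overline{\mathcal M}_{15}$ has class a positive multiple of
$$18\lambda-\tfrac83\delta_0-\sum_{i=1}^7 i(15-i)\delta_i .$$

**(C)** [FL, Theorem 0.2 and §2]. Let $Q$ be the dual of the kernel of $H^0(\omega)\otimes\mathcal O\to\omega$. Outside the compact-type boundary and a set of codimension two, the condition $H^0(\wedge^7Q\otimes\eta)\ne0$ defines a determinantal divisor on $\overline{\mathcal R}$, of class
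$$264\left(22\lambda-\tfrac72(\delta_0'+\delta_0'')-\tfrac{15}4\delta_0^{\rm ram}\right).$$

**(D)** Welters's Prym–Petri theorem [W]. For a general smooth Prym curve $(C,\eta)$ and every line bundle $L$ of norm $\omega_C$ on its double cover, the Prym–Petri map $\wedge^2H^0(L)\to H^0(\omega_C\otimes\eta)$ is injective. In genus 15 this gives $h^0(L)\le5$.

**(E)** The Pfaffian formula [DP], [AF]. Let $A,W$ be maximal isotropic subbundles of an orthogonal bundle $V$ of even rank, with $\dim(A\cap W)$ everywhere even. The locus $\dim(A\cap W)\ge6$ carries a refined class of codimension 15. Its image in the ambient variety is the Schur function $P_{54321}=2^{-5}Q_{54321}$, evaluated at $Q_k=c_k(V-A-W)$.

## 2. Three coefficients suffice

Sections 3–6 prove the following statement.

**Proposition.** *There is an effective $\mathbb Q$-divisor $E$ on $\overline{\mathcal R}$ that is numerically equivalent to $32\lambda-5\beta$ modulo secondary classes.*

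*Proof of the Theorem, given the Proposition.* Let $D_1$ be $1/264$ times the closure of the divisor in (C). Let $D_2$ be the pull-back of the divisor in (B), scaled to have the displayed class. We make two observations on $D_1$.

First, $D_1$ contains $\Delta_0''$. Let $(C,\eta)\in\Delta_0''$ be general, with node $z$. The map $\wedge^7H^0(\omega)^\vee\to H^0(\wedge^7Q)$ is injective, because the canonical curve spans its ambient space. Since $\binom{15}7>\binom{14}7$, some nonzero section of $\wedge^7Q$ vanishes at $z$. As $\eta$ is trivial on the normalization, $\mathfrak m_z\otimes\eta\cong\mathfrak m_z$. Hence $H^0(\wedge^7Q\otimes\eta)\neq0$.

Second, each compact-type boundary class has coefficient at most $0$ in $D_1$. To see this, move the node along the component of genus at least 8. The resulting complete curves cover the given boundary divisor and have negative degree on it. They have degree zero on $\lambda$ and on all other boundary classes, and a general one has nonnegative degree on $D_1$.

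Now take the combination used by Farkas and Ludwig:
$$\tfrac4{13}D_1+\tfrac9{26}D_2\equiv13\lambda-2\beta-2\delta_0''-\cdots .$$
Here each compact-type class is subtracted with coefficient at least $\frac9{26}\cdot14>3$. By (A) and the first observation,
$$K\equiv(\text{effective})+\sum_{\Delta\text{ secondary}}e_\Delta\Delta,\qquad\text{with every } e_\Delta>0. \tag{1}$$
The Proposition gives
$$K\equiv\tfrac15\lambda+\tfrac25E+\sum_{\Delta\text{ secondary}}e'_\Delta\Delta,\qquad e'_\Delta\in\mathbb Q. \tag{2}$$
Add $1-\varepsilon$ times (1) to $\varepsilon$ times (2). For small rational $\varepsilon>0$, this writes $K$ as $\varepsilon\lambda/5$ plus an effective class. Since $\lambda$ is big, so is $K$. ∎

## 3. An effective class

### The family

Let $\mathcal R^\circ\subset\overline{\mathcal R}$ consist of the Prym curves that lie on no secondary divisor and whose stable model has at most one node. Choose a finite cover $T\to\mathcal R^\circ$, with $T$ normal and irreducible, that carries the family of admissible double covers
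$$X\longrightarrow C\longrightarrow T.$$
After enlarging the cover and deleting a closed set of codimension at least two from $\mathcal R^\circ$, we may assume that $T$ is smooth and that $X\to T$ has a section $x_0$ avoiding the nodes.

All fibres $X_t$ are integral of arithmetic genus 29. The involution $\iota$ acts freely on their smooth loci. It exchanges the two nodes over $\Delta_0'$ and fixes the single node over $\Delta_0^{\rm ram}$. We write $\omega$ for $\omega_{C/T}$, for its pull-back $\omega_{X/T}$, and for their first Chern classes. The letter $\pi$ denotes the projection of a family of curves to its base.

The relative moduli space of torsion-free rank one sheaves with $\chi=0$ on $X/T$ is projective and has a universal sheaf $\mathcal L$ [AK]. Inside it, let $P$ be the closure of
$$\{L\in\operatorname{Pic}(X_t):\ X_t\text{ smooth},\ \operatorname{Nm}L\cong\omega_{C_t},\ h^0(L)\text{ even}\}.$$
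By [M1, M2], $P$ is irreducible of dimension $\dim T+14$. Let $p:P\to T$ be the projection. For a class $\alpha$ of codimension 15, put
$$\int\alpha=p_*(\alpha\cap[P])\in H^2(T).$$

The families $\mathcal L$ and $\mathcal Hom(\iota^*\mathcal L,\omega)$ define the same map from $P$ to the moduli space, since they do so generically. Thus there is a duality pairing
$$\mathcal L\otimes\iota^*\mathcal L\to\omega\otimes N,\qquad N\in\operatorname{Pic}P.$$
We normalize all Chern classes by formally twisting $\mathcal L$ by $N^{-1/2}$, and drop $N$ from the notation. This is legitimate with rational coefficients, since $N$ becomes a square on a finite flat cover.

The pairing gives a quadratic map $s\mapsto\operatorname{Nm}(s)=s\cdot\iota^*s$. Its values are $\iota$-invariant generically, hence everywhere, so they are sections of $\omega_{C/T}$.

**Lemma 1.** *For every smooth point $x\in X_t$, the line bundle $\mathcal L_x=\mathcal L|_{\{x\}\times P_t}$ has $c_1=0$ in $H^2(P_t)$.*

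*Proof.* The class is independent of $x$, because the smooth locus of $X_t$ is connected. The pairing gives $c_1(\mathcal L_x)+c_1(\mathcal L_{\iota x})=0$. ∎

### The class

We use Mumford's construction [M1]. Let $\Gamma=m(x_0+\iota x_0)$ with $m\gg0$, and form the vector bundles
$$V=\pi_*\big(\mathcal L(\Gamma)/\mathcal L(-\Gamma)\big),\qquad A=\pi_*\mathcal L(\Gamma),\qquad W=\pi_*\big(\mathcal L/\mathcal L(-\Gamma)\big)$$
on $P$, of ranks $4m,2m,2m$. The residue of $\operatorname{Nm}(s)$ at the image of $x_0$ is a nondegenerate quadratic form on $V$. The subbundles $W$ and $A$ are isotropic, the latter by the residue theorem. Their fibres meet in $H^0(L)$. The parity of the dimension of such an intersection is locally constant, so it is even on all of $P$.

Put
$$F=V-A-W=-R\pi_*\mathcal L,\qquad c_k=c_k(F),\qquad t_k=\tfrac12\,k!\operatorname{ch}_k(F).$$
Since $F=W^\vee-A=A^\vee-W=-F^\vee$, we have $t_k=0$ for even $k$. Therefore
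$$c(F)=\exp\left(2t_1+\tfrac23t_3+\tfrac25t_5+\cdots\right). \tag{3}$$
Let $v=P_{54321}(c(F))$ be the class in (E).

**Lemma 2.** *The class $\int v$ is represented by an effective divisor on $T$.*

*Proof.* Consider the bundle over $P$ of maximal isotropic subspaces of $V$ in the family of $W$. It contains the Schubert variety $\Omega=\{\Lambda:\dim(\Lambda\cap A)\ge6\}$. The subbundle $W$ defines a section with normal bundle $\wedge^2W^\vee$. The refined class in (E) is the intersection of $\Omega$ with this section, and it is supported on $Z=\{L:h^0(L)\ge6\}$.

By (D), $p(Z)\ne T$. So $\int v$ is a combination of the divisorial components of $p(Z)$. The coefficient of such a component is computed over its general point $t$. It is the intersection number of the zero section of $\wedge^2W^\vee|_{Z_t}$ with a cone, namely the fibre over $t$ of the normal cone to $Z$ in $\Omega$.

The bundle $W|_{P_t}$ is filtered by line bundles $\mathcal L_x$, so $\wedge^2W^\vee|_{P_t}$ is nef by Lemma 1. On a projective scheme, a cone of dimension $e$ in a nef bundle of rank $e$ meets the zero section nonnegatively (Fulton–Lazarsfeld; see [L, §8.2]). Hence every coefficient is nonnegative. ∎

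## 4. Only two monomials survive

**Lemma 3.** *If $\mu$ is a monomial of degree 15 in the $t_k$, other than $t_1^{15}$ and $t_1^{12}t_3$, then $\int\mu=0$.*

The reason is that a class that vanishes on the fibres of a map has its nilpotency order bounded in terms of the dimension of the base. This is the Lusternik–Schnirelmann cup-length argument.

*Proof.* In this proof we replace $P$ by a resolution, which does not change $\int\mu$. The group $H_2(T)$ is spanned by closed connected oriented real surfaces $B\subset T$ transverse to the locus of singular curves. Fix such a $B$.

Say that a class on a space mapping to $X$ or $T$ *vanishes over* a compact subset if it vanishes on the preimage of a neighbourhood of that subset. If two classes vanish over $M_1$ and $M_2$ respectively, their product vanishes over $M_1\cup M_2$. Proper push-forward preserves vanishing over subsets of $T$. So it suffices to show that $t_3^2$ and all $t_k$ with $k\ge5$ vanish over $B$.

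*Step 1: Riemann–Roch.* Let $Y=\operatorname{Proj}\operatorname{Sym}\mathcal L$ over $X\times_TP$, with projections $\pi:Y\to P$ and $\rho:Y\to X$. Then $Y/P$ is a family of nodal curves, obtained by inserting a $\mathbb P^1$ at each node where the sheaf is not free. Moreover $\omega_{Y/P}=\rho^*\omega$ and $R\pi_*\mathcal O(1)=-F$; see [EP, Theorem 3.1 and §5].

Write the relative Todd class as $e^{-\omega/2}\hat A$. The class $\hat A$ has terms only in even codimension. With $\ell=c_1(\mathcal O(1))-\omega/2$, Grothendieck–Riemann–Roch gives $\operatorname{ch}F=-\pi_*(e^\ell\hat A)$. Since $\operatorname{ch}F$ has only odd terms,
$$\operatorname{ch}F=-\pi_*(\cosh(\ell)\,\hat A). \tag{4}$$
The class $\pi_*\hat A$ is pulled back from $T$. Indeed, it is the value at $n=\frac12$ of the polynomial $n\mapsto\operatorname{ch}R\pi_*\omega^{\otimes n}$.

*Step 2: $\ell$ vanishes over each smooth point of $X_t$, and $\ell^2$ vanishes over each node.* By properness, we can check this on the fibres of $\rho$. The first claim is then Lemma 1.

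At a node $z$ with local equation $ab=0$, restrict $\mathcal L$ to the length two Cartier divisor $a+b=\epsilon$ and push forward to $P_t$. This gives a family of rank two bundles $G_\epsilon$. For $\epsilon\neq0$, the bundle $G_\epsilon$ is a sum of two line bundles $\mathcal L_x$. Hence $c(G_0)=1$. Since $G_0$ surjects onto $\mathcal L|_{\{z\}\times P_t}$, the fibre $\rho^{-1}(z)$ lies in $\operatorname{Proj}\operatorname{Sym}G_0$. There $\ell^2=0$ by the projective bundle relation.

*Step 3: if $M\subset X$ is a compact polyhedron of real dimension $d$ containing finitely many nodes, then $\ell^{d+2}$ vanishes over $M$. If $M$ contains no node, then $\ell^{d+1}$ does.*

Choose a small polyhedral neighbourhood $U\subset M$ of the nodes over which $\ell^2$ vanishes. Subdivide $M$ so finely that $\ell$ vanishes over every simplex not contained in $U$. Let $M_i$ be the union of $U$ and the $i$-skeleton. Then $\ell^2$ vanishes over $M_0$, and so does $\ell$ if there is no node. Removing a neighbourhood of $M_{i-1}$ from $M_i$ leaves disjoint compact pieces of $i$-simplices, over which $\ell$ vanishes. So each passage from $M_{i-1}$ to $M_i$ costs one factor of $\ell$.

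*Step 4: conclusion.* The space $X_B$ has real dimension four, so $\ell^6$ vanishes over $B$.

Choose a nonempty finite subset of $X_B$ containing all nodes. The class $\ell^2$ vanishes over a neighbourhood of this set. The complement of the set is a connected noncompact 4-manifold, which has no cohomology in degree at least four. Over that complement $\hat A-1$ is pulled back by $\rho$, so it vanishes there. Hence $\ell^2(\hat A-1)$ vanishes over $B$.

Over $B$, equation (4) therefore becomes
$$\operatorname{ch}F=-\pi_*\hat A-\tfrac12\pi_*\ell^2-\tfrac1{24}\pi_*\ell^4 .$$
The first term comes from $T$, so over $B$ it contributes only to $\operatorname{ch}_1$. Thus, over $B$, we have $t_k=0$ for $k\ge5$, and $t_3$ is a multiple of $\gamma=\pi_*\ell^4$.

By Step 3 with $d=2$, the class $\gamma$ vanishes over every point of $B$. Triangulate $B$ so finely that $\gamma$ vanishes over each triangle, with the 1-skeleton avoiding the singular curves. By Step 3 with $d=3$ and no nodes, $\gamma$ also vanishes over the 1-skeleton. As in Step 3, it follows that $\gamma^2$ vanishes over $B$. ∎

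## 5. Two linear equations

**Lemma 4.** $\displaystyle\int c_{15}=-2^{13}\lambda$ *and* $\displaystyle\int c_1c_{14}=-2^{13}(6\lambda+\beta)$.

*Proof.* We use the classical variety of divisors with canonical norm. In this proof, projective bundles parametrize lines. Let
$$S=\mathbb P(A)\cap\mathbb P(W)=\{(L,[s]):0\ne s\in H^0(L)\}\subset\mathbb P(V),$$
with projection $u:S\to P$ and hyperplane class $h$.

Both $\mathbb P(A)$ and $\mathbb P(W)$ lie in the quadric bundle of $V$, a divisor of class $2h$. Their intersection product *inside the quadric bundle* is a class $\sigma$ on $S$ of dimension $\dim P$. Their intersection product in $\mathbb P(V)$ is then $2h\sigma$. On $\mathbb P(A)$, the latter is the top Chern class of $(V/W)\otimes\mathcal O(1)$. Multiplying by $h^{k-1}$ and pushing forward gives
$$c_k\cap[P]=2u_*(h^k\sigma)\qquad(k\ge1). \tag{5}$$

Let $r:\mathbb P\to T$ be the $\mathbb P^{14}$-bundle of canonical systems $|\omega_{C_t}|$, with hyperplane class $H$. Then $r_*H^{14}=1$ and $r_*H^{15}=-\lambda$. Since $X_t$ is integral, a nonzero section has nonzero norm. So we have a proper morphism
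$$q:S\to\mathbb P,\qquad(L,[s])\mapsto[\operatorname{Nm}s],\qquad q^*H=2h.$$
We claim that
$$q_*\sigma=2^{27}[\mathbb P],\qquad q_*(c_1\sigma)=2^{27}\left(7H+4\lambda-\tfrac12\beta\right). \tag{6}$$
Granting this, (5) gives
$$\int c_{15}=2^{13}r_*H^{15},\qquad\int c_1c_{14}=2^{14}r_*\Big(H^{14}\big(7H+4\lambda-\tfrac12\beta\big)\Big),$$
which are the asserted values.

To prove (6), we may delete from $\mathbb P$ the differentials vanishing at a node, since they form a set of codimension two. Over the rest, $s$ generates $L$ at the nodes. So a point of $S$ is a lift to $X_t$ of a canonical divisor contained in the smooth locus of $C_t$. Thus $q$ is finite there, and every component of $\sigma$ dominates $\mathbb P$.

A reduced canonical divisor on a smooth curve has $2^{28}$ lifts, and these lifts form an étale cover. Replacing one point by its conjugate changes the parity of $h^0$ [M1]. So $q$ is generically étale of degree $2^{27}$, and the components of $\sigma$ have multiplicity one. This proves the first formula. It also shows that $2^{-27}q_*(c_1\sigma)$ is the average of $c_1$ over the even lifts.

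To compute this average, make a finite base change of $\mathbb P$ so that the universal canonical divisor, of class $\omega+H$, is a sum of sections $z_1,\dots,z_{28}$ with lifts $x_1,\dots,x_{28}$. For a lift $D$ of the divisor, the class $\ell=c_1(\mathcal L)-\omega/2$ is
$$\ell=\tfrac12(D-\iota D)=\tfrac12\sum_i\epsilon_i(x_i-\iota x_i),\qquad\epsilon_i=\pm1 .$$
The even lifts are those with a prescribed value of $\prod\epsilon_i$. So $\epsilon_i\epsilon_j$ has average zero for $i\ne j$. The sections $x_i$ and $\iota x_i$ are disjoint, and each has self-intersection $-z_i^*\omega$. Hence the average of $\pi_*\ell^2$ is
$$\tfrac14\sum_i\pi_*(x_i-\iota x_i)^2=-\tfrac12\sum_iz_i^*\omega=-\tfrac12(\kappa+28H),$$
where $\kappa=12\lambda-\delta_0'-2\delta_0^{\rm ram}$ is the kappa class of $C/T$.

The family $X/T$ has kappa class $2\kappa$. By Mumford's relation, its Hodge class is
$$\tilde\lambda=\tfrac1{12}\left(2\kappa+2\delta_0'+\delta_0^{\rm ram}\right)=2\lambda-\tfrac14\delta_0^{\rm ram}.$$
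Riemann–Roch gives $c_1=\frac14\kappa-\tilde\lambda-\frac12\pi_*\ell^2$. The average of $c_1$ is therefore
$$7H+\tfrac12\kappa-\tilde\lambda=7H+4\lambda-\tfrac12\beta .$$
This proves (6). ∎

## 6. Proof of the Proposition

Put
$$x=\frac1{15!}\int t_1^{15},\qquad y=\frac1{12!}\int t_1^{12}t_3 .$$
By (3), modulo $t_3^2,t_5,t_7,\dots$ we have
$$c_k=2^k\left(\frac{t_1^k}{k!}+\frac{t_1^{k-3}t_3}{12\,(k-3)!}\right)\qquad(k\ge3).$$
Since $c_1=2t_1$, Lemmas 3 and 4 give
$$12x+y=-3\lambda,\qquad15x+y=-\tfrac32\lambda-\tfrac14\beta .$$
Hence $x=\frac12\lambda-\frac1{12}\beta$ and $y=\beta-9\lambda$.

For a staircase partition, the Schur $P$-function equals the ordinary Schur function [Ma, III.8, Example 3]. By (3), the $t_k$ play the role of the power sums. Frobenius's character formula therefore gives
$$v=s_{54321}=\frac{292864}{15!}\,t_1^{15}-\frac{11264}{3\cdot12!}\,t_1^{12}t_3+\cdots .$$
Here $292864=15!/(9\cdot7^2\cdot5^3\cdot3^4)$ is the degree of the character, by the hook formula. The number $-11264$ is its value on a 3-cycle, by the Murnaghan–Nakayama rule. Indeed, each of the four rim hooks of length three has sign $-1$. Removing them leaves $(5,4,3)$, $(5,4,1,1,1)$ and their conjugates, of degrees $2112$ and $3520$ respectively.

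By Lemma 3 the omitted terms contribute nothing, so
$$\int v=\frac{11264}{3}\,(78x-y)=5632\,(32\lambda-5\beta).$$

By Lemma 2, this is the class of an effective divisor on $T$. Push that divisor forward to $\mathcal R^\circ$, rescale, and take the closure $E$ in $\overline{\mathcal R}$. The only divisors in $\overline{\mathcal R}\setminus\mathcal R^\circ$ are the secondary ones. By the localization sequence in Borel–Moore homology, $E-(32\lambda-5\beta)$ is homologous to a combination of them. Since $\overline{\mathcal R}$ has finite quotient singularities, all these divisors are $\mathbb Q$-Cartier and the relation holds numerically. This proves the Proposition, and with it the Theorem. ∎

**Remark.** As an independent check, the ratios in $32\lambda-5\delta_0'-\frac{15}2\delta_0^{\rm ram}$ agree with the ratios $(g+1):\frac g6:\frac g4$ that Bud obtained by degeneration [Bu, Theorem 1.1].
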